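\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\check R}
\newcommand{\D}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\ts}{\mathsf t}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}

\begin{document}

\begin{center}
{\large The Yang-Baxter Equation for Ice-Type Vertex Models\\ with Any Number of States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the regular solutions of the Yang-Baxter equation that obey the ice rule and have non-null weights, for every number $N\ge3$ of states per edge. We assume no discrete symmetry and no additivity in the spectral parameter, and only a small set of the weights is required to be non-null. Each solution is governed by a curve of bidegree $(1,1)$ or $(2,2)$, and the curves that occur form ten families. Four of them exist for $N=3$, which gives all the regular nineteen vertex models. For larger $N$ we find, besides the higher spin and coloured models, three infinite series, an elliptic six-state family, and sporadic models with five and six states. We construct all these solutions. Under parity-time symmetry the fundamental curve is a conic for every $N$.
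\end{abstract}

\centerline{Keywords: Yang-Baxter Equation, Vertex Models, Bethe Ansatz, Shuffle Product}

\section{Introduction}

The transfer matrices of a vertex model commute when its Boltzmann weights satisfy a local condition, the Yang-Baxter equation \cite{Bax}. In braid form it reads
\begin{equation}\label{YB}
\cR_{12}(y,z)\,\cR_{23}(x,z)\,\cR_{12}(x,y)=\cR_{23}(x,y)\,\cR_{12}(x,z)\,\cR_{23}(y,z).
\end{equation}
Once the allowed vertex configurations are fixed, one would like to know all its solutions. We consider the configurations allowed by the ice rule, with $N$ states per edge. For $N=2$ they give the six-vertex model, and for $N=3$ the nineteen vertex model.

Idzumi, Tokihiro and Arai \cite{ITA} solved the three-state problem under several discrete symmetries. Pimenta and Martins \cite{PM} kept only parity-time ($\PT$) symmetry and found four families, all resting on a conic. These are the Zamolodchikov-Fateev model \cite{ZF}, a model at a root of unity \cite{DA}, the Izergin-Korepin model \cite{IK}, and a new one called branch 2B. They asked what happens without $\PT$ symmetry, and what happens with more states.

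On the first question, Martins found non-additive solutions on curves of genus five \cite{M1} and on a threefold \cite{M2}. Cramp\'e, Frappat and Ragoucy \cite{CFR}, extending \cite{AB}, classified by computer the three-state Hamiltonians solvable by the coordinate Bethe ansatz. This property is not known to be equivalent to (\ref{YB}), and their $R$-matrices were studied in \cite{FFR}. Other classifications concern axially symmetric spin-1 chains \cite{BN} and fifteen vertex models \cite{dL}, and a criterion for testing a given Hamiltonian appears in \cite{SSI}. On the second question, the standard examples are the higher spin models \cite{KR} and the coloured models \cite{DA}. We know of no classification for any $N\ge4$, nor of one for $N=3$ without additional hypotheses.

In this paper we answer both questions together for regular solutions. We do not eliminate the weights one at a time. We use the components of the Bethe vectors as the unknowns, and show that they are polynomials attached to a curve of low bidegree. The number of states is then decided by a walk along this curve.

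Several tools are borrowed. The Bethe vectors of a general ice-type model were constructed by Melo and Martins \cite{MM}, and our derivation uses the basis of Maillet and Sanchez de Santos \cite{MS}. Writing an $R$-matrix as a transition matrix between weight functions is due to Tarasov and Varchenko \cite{TV}. The shuffle product, the vanishing conditions on cycles and the bounds by specialization come from Feigin and Odesskii \cite{FO}. The walk is analogous to the algorithm of Frenkel and Mukhin for $q$-characters \cite{FM}. Negu\c{t} \cite{Ne} has recently obtained $R$-matrices for general quantum loop algebras from shuffle algebras, and this may give another construction of our additive families.

The paper is organized as follows. Section \ref{s2} defines the models and states the classification. Section \ref{s3} solves the functional relations in order of increasing charge. Section \ref{s4} constructs the weights, and section \ref{s5} proves their uniqueness. Section \ref{s6} treats $\PT$ symmetry, and section \ref{s7} concludes. Two appendices contain the technical parts of the proofs.

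\section{The $N$-state vertex model}\label{s2}

The edges carry states $0,\dots,n$, where $N=n+1\ge3$. We write
\[
\cR(x,y)|i,j\rangle=\sum_{k+l=i+j}R^{kl}_{ij}(x,y)\,|k,l\rangle ,
\]
so the line $x$ goes from state $i$ to state $l$, and the line $y$ from $j$ to $k$. The weights are holomorphic in $x,y\in X$, where $X$ is a connected complex manifold of any dimension. All statements are local, and we shrink $X$ to an open subset when needed.

By a \emph{model} we mean a solution of (\ref{YB}) of this form that is regular, $\cR(x,x)=1$, and for which none of the weights
\begin{equation}\label{nn}
R^{0k}_{k0},\quad R^{k0}_{0k},\quad R^{1,k-1}_{k0},\quad R^{k0}_{1,k-1},\quad R^{k-1,1}_{0k},\quad R^{0k}_{k-1,1}\qquad(1\le k\le n)
\end{equation}
vanishes identically. This covers every regular solution whose weights are all non-null. We normalize $R^{00}_{00}=1$. Setting $z=x$ in (\ref{YB}) then gives $\cR(y,x)\cR(x,y)=1$.

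Two models are \emph{equivalent} if they are related by a diagonal gauge transformation and a twist,
\begin{equation}\label{gauge}
R^{kl}_{ij}\ \mapsto\ \frac{g_k(y)g_l(x)}{g_i(x)g_j(y)}\,\frac{\kappa(y)^l}{\kappa(x)^j}\,R^{kl}_{ij}.
\end{equation}
The \emph{transpose} of a model has weights $R^{ji}_{lk}(x,y)$ in place of $R^{kl}_{ij}(x,y)$, and its \emph{reflection} has weights $R^{lk}_{ji}(y,x)$. Both are again models.

We regard polynomials as forms on $\PP^1$ in each variable, so roots may lie at infinity. Degrees are counted in each variable, and $\doteq$ means equality up to a nonzero factor independent of the variables. We put $\ell_p=\prod_i(u_i-p)$, the product running over the variables of the function that $\ell_p$ multiplies. Given $\Lambda(u,v)$, the shuffle product of two symmetric functions is the associative product
\begin{equation}\label{shuffle}
(F\star H)(u_1,\dots,u_k)=\sum_{I\sqcup J=\{1,\dots,k\}}F(u_I)H(u_J)\prod_{i\in I,\,j\in J}\frac{\Lambda(u_i,u_j)}{u_i-u_j}.
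\end{equation}

We shall attach to each model a polynomial $\Lambda$, two non-constant functions $a,b$ on $X$, and symmetric polynomials $G_k$ in $k\le n$ variables that depend on $x$, with $G_0=G_1=1$. A prime means that $x$ and $y$ are exchanged, so $a=a(x)$ and $a'=a(y)$. Up to equivalence, the weights are then the solution of the linear equations
\begin{equation}\label{main}
e'_{kl}=\sum_{i,j}R^{kl}_{ij}\,e_{ij},\qquad
e_{ij}=(G_i\,\ell_{a'})\star(G'_j\,\ell_b),\qquad e'_{ij}=(G'_i\,\ell_a)\star(G_j\,\ell_{b'}).
\end{equation}
We call the curve $\Gamma=\{\Lambda=0\}$ together with $a,b$, up to a common M\"obius transformation, the \emph{spectral data}. Reflection exchanges $a$ with $b$ and replaces $\Lambda(u,v)$ by $-\Lambda(v,u)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|l|}
\hline
Family & $N$ & $\Gamma$ & Conditions\\ \hline
S & any & $\Gamma_\be$ & $a=\be^nb$, and $\be^j\ne1$ for $1\le j\le n$\\
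C & any & $\Gamma_\be$ & $\be$ has order $N$, and $a\ne\be^jb$ for $0\le j<n$\\ \hline
I & 3 & $\Gamma_\al\cup\Gamma_\be$ & $\al=\be^{-2}$, $\be^3\ne1$, $\be^4\ne1$\\
B & 3 & $\varphi(v)=\om\varphi(u)$ & $\varphi$ is a rational function of degree two\\
A & $\ge4$ & $\Gamma_\al\cup\Gamma_\be$ & $\be=\al^{-2}$, and $\al$ has order $2N$\\
K$_1$ & $\ge4$ & $(\eta(t),\eta(\tau t))$ & $\eta=t-\xi/t$, $\tau t=1/(1-t)$, $\xi\in\mathbb C^*$ has order $N$\\
K$_2$ & even, $\ge4$ & $\Gamma_\al\cup\Gamma_\be$ & $\al,\be,\al\be$ have orders $3,3,N/2$, and $\al\be\ne\be\al$\\
K$_3$ & 6 & $(\eta(t),\eta(\tau t))$ & $\eta=\wp(t-\delta/2)$, $\tau t=\om t$ on $\mathbb C/\mathbb Z[\om]$, $\om\delta\ne\delta$\\
E$_5$ & 5 & $\Gamma_\al\cup\Gamma_\be$ & $\al$ has order $9$, and $\be=\al^6$\\
E$_6$ & 6 & $\Gamma_\al\cup\Gamma_\be$ & $\al,\be,\al\be$ have orders $4,3,2$\\ \hline
\end{tabular}
\caption{The spectral data. Here $\al,\be$ are M\"obius transformations, $\Gamma_\be$ is the graph $v=\be u$, and $\om$ is either primitive cube root of unity. In the last eight rows $(b,a)$ lies on $\Gamma$, and on $\Gamma_\al$ when that component is named.}\label{tab}
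\end{table}

\begin{theorem}
Let $N\ge3$.
\begin{enumerate}
\item[(i)] The spectral data of every model appear in Table \ref{tab}.
\item[(ii)] All the data in Table \ref{tab} are realized by models.
\item[(iii)] Up to equivalence and transposition, the data determine the model, except in the families {\rm E}$_5$ and {\rm E}$_6$, where there are exactly two models.
\end{enumerate}
\end{theorem}

The families S and C are the higher spin and coloured models, and I is the Izergin-Korepin model. We do not claim B as new: we expect it to be the family of \cite{M1,AB}, though we have not matched the parameters. Family A appears to be a truncation at roots of unity of the infinite-dimensional $U_q(A_2^{(2)})$ matrix of Kuniba and Okado \cite{KO}, but we do not use this. We have not found the last five families in the literature.

\section{The Yang-Baxter equation}\label{s3}

Appendix A derives from (\ref{YB}) a nonzero function $f(w,w')$ and symmetric functions $F_k(w_1,\dots,w_k|x)$, meromorphic on products of $X$, with the following property. Put $z(w|x)=R^{01}_{10}(w,x)$ and
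\begin{equation}\label{E}
E_{ij}(x,y)=\sum_{I\sqcup J}F_i(w_I|x)\,F_j(w_J|y)\prod_{q\in J}z(w_q|x)\prod_{p\in I,\,q\in J}f(w_p,w_q).
\end{equation}
Then $E_{kl}(y,x)=\sum R^{kl}_{ij}E_{ij}(x,y)$. Here $F_0=1$ and $F_1(w|x)=R^{10}_{10}(w,x)$. We are free to multiply $f$ by a symmetric function, provided $F_k$ is multiplied by its product over all pairs. We now solve these relations by the charge $i+j$.

\subsection{Charge one relations}

Fix a generic $x_0$ and put $u=z(w|x_0)$. This function vanishes at $w=x_0$ but not identically, so it is non-constant. The two relations of charge one, with weights taken at $(x_0,y)$, give
\[
F_1(w|y)=\frac{R^{10}_{10}\,F_1(w|x_0)}{1-R^{10}_{01}u},\qquad
z(w|y)=R^{01}_{10}+\frac{R^{01}_{01}R^{10}_{10}\,u}{1-R^{10}_{01}u}=\kappa(y)\frac{u-b(y)}{u-a(y)} .
\]
Here $b(y)=z(y|x_0)$ and $a(y)=1/R^{10}_{01}(x_0,y)$ are distinct non-constant functions. We remove $\kappa$ by (\ref{gauge}), put $G_k=F_k\ell_a/\prod_pF_1(w_p|x_0)$, and write $f=\Lambda/(u-v)$. After a gauge transformation, (\ref{E}) becomes (\ref{main}). At this stage $\Lambda$ and $G_k$ are only known to be meromorphic in the $w_p$.

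For later use we put, for $2\le k\le n$,
\begin{equation}\label{mu}
\mu_k=R^{0k}_{k0}-\frac{R^{0k}_{1,k-1}R^{k0}_{k0}}{R^{k0}_{1,k-1}},\qquad
\mu^\ts_k=R^{0k}_{k0}-\frac{R^{k-1,1}_{k0}R^{0k}_{0k}}{R^{k-1,1}_{0k}} .
\end{equation}
These are gauge invariant, and transposition exchanges them. We denote by $\cL$ the span of $\ell_a$ and $\ell_b$.

\subsection{Charge two relations}\label{s32}

Symmetric polynomials in $u,v$ are forms on the projective plane of unordered pairs. In this plane $\cL$ is the pencil of lines through $P=\{b,a\}$. Write $\Lambda=\Lambda_++(u-v)\Lambda_-$ with $\Lambda_\pm$ symmetric. Then
\begin{equation}\label{e11}
e_{11}=(a'-b)\Lambda_++\Lambda_-\,\bigl[(u-a')(v-b)+(v-a')(u-b)\bigr].
\end{equation}
The forms $(u-a')(v-b)$ span all bilinear forms as $x,y$ vary, so $e_{11}\not\equiv0$. Since $R^{02}_{11}\ne0$, it follows that $G_2\neq0$. Eliminating $e_{11}$ between the relations for $e'_{02}$ and $e'_{20}$ gives
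\begin{equation}\label{GG}
G_2\,m_{xy}=G_2'\,\tilde m_{xy},\qquad m_{xy}=\ell_{b'}-\mu_2\ell_{a'},\qquad 0\ne\tilde m_{xy}\in\cL .
\end{equation}

If $m_{xy}\doteq\tilde m_{xy}$, this line is $PP'$, and we can normalize $G_2=1$. We call this Branch 1.

Otherwise a factor must cancel in $\tilde m_{xz}/m_{xz}=\tilde m_{xy}\tilde m_{yz}/(m_{xy}m_{yz})$. If $\tilde m_{xy}\doteq m_{yz}$, this line depends on $y$ alone and contains every $P(x)$. It is then a fixed line equal to both $m$ and $\tilde m$, which we have excluded. Hence $m_{xy}\doteq\tilde m_{yz}$ depends on $y$ alone. We can therefore normalize $G_2$ to be a line through $P$ that varies with $x$, with $m_{xy}\doteq G_2'$. We call this Branch 2.

In Branch $d$ the span of $e_{20},e_{11},e_{02}$ contains the three-dimensional space $G_2\cL'+G_2'\cL$, so the two are equal. Thus $e_{11}$ is a polynomial of degree $d$, and by (\ref{e11}) $\Lambda$ is a polynomial of bidegree $(d,d)$. Since $R^{11}_{20}\neq0$, the forms $e_{11}$ and $e'_{11}$ are not proportional, so $\Lambda_-\ne0$.

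In Branch 2 both $e_{11}$ and $e'_{11}$ vanish at $P$, at $P'$, and at the intersection $O$ of the lines $G_2$ and $G_2'$. The vanishing at $P$ gives
\begin{equation}\label{onG}
\Lambda(b,a)=0 .
\end{equation}
Suppose that $\Lambda_\pm$ do not both vanish at $O$. Eliminating them between $e_{11}(O)=0$ and $e'_{11}(O)=0$ puts $O$ on the line $PP'$. Then $G_2$ or $G_2'$ equals $PP'$ for generic $x,y$, which makes $G_2$ independent of $x$. Hence $\Lambda_+(O)=\Lambda_-(O)=0$.

Next, $\Lambda_\pm$ have no common line $s$. If they had one, the distinct lines $e_{11}/s$ and $e'_{11}/s$ could not both contain $P$ and $P'$, so every $P$ would lie on $s$. Then $O\notin s$, whereas $\Lambda_-\doteq s$ vanishes at $O$.

So $\Lambda$ has no symmetric factor, and $\Lambda_\pm$ have two common zeros $O,\tilde O$, which may coincide. We call them the \emph{base points}. The point $O$ is independent of $x,y$, and $G_2$ is the line $OP$.

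\subsection{Higher charge relations}\label{s33}

We call $e_{ij}$ and $e'_{ij}$ \emph{middle terms} when $i,j\ge1$. Eliminating $e_{0k}$ between the relations for $e'_{0k}$ and $e'_{k-1,1}$ shows that, for $2\le k\le n$,
\begin{equation}\label{mid}
G_k\,(\ell_{b'}-\mu^\ts_k\ell_{a'})\ \text{ is a linear combination of middle terms.}
\end{equation}
For $k\ge3$, four distinct forms $\ell_p$ are linearly independent. Two generic values of $y$ therefore give coprime factors in (\ref{mid}). By induction, $G_k$ is a polynomial of degree $(d-1)(k-1)$.

We draw an edge $p\to q$ when $\Lambda(p,q)=0$. The next lemma attaches to $x$ a path $b_1\to b_2\to\cdots$, which we call the \emph{string}. In Branch 1 there are no points $a_m$, and all factors containing them are to be omitted.

\begin{lemma}\label{L1}
There are points $b_1=b,b_2,\dots,b_{n+1}$ and $a_1=a,a_2,\dots,a_n$, depending only on $x$, such that $\Lambda(b_m,u)\doteq(u-a_m)(u-b_{m+1})$ and the following holds. Put $\D_mF=F(b_m,\cdot)/\ell_{a_m}$. Then $G_k^{(m)}=\D_m\cdots\D_1G_k$ is a nonzero polynomial for $m\le k\le n$, and
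\begin{equation}\label{trans}
R^{0k}_{k0}=\prod_{m=1}^k\frac{b_m-b'}{b_m-a'} .
\end{equation}
\end{lemma}

\begin{proof}
The construction needs $\Lambda(b_m,\cdot)\not\equiv0$ at each step, which is checked after the proof. In $e_{ij}$ the factor $\ell_b$ forces $b_1$ into the left factor of the product. Repeating this,
\begin{equation}\label{De}
\D_m\cdots\D_1e_{ij}\doteq(G_i^{(m)}\ell_{a'})\star(G'_j\,\ell_{b_{m+1}})\quad(i\ge m),\qquad \D_m\cdots\D_1e_{ij}=0\quad(i<m).
\end{equation}
We use induction on $k$ in the relation
\[
G_k\,(\ell_{b'}-R^{0k}_{k0}\ell_{a'})=\sum_{i<k}R^{0k}_{i,k-i}\,e_{i,k-i}.
\]
Set variables equal to $b_1,b_2,\dots$ in turn. The second factor on the left remains a nonzero element of $\cL'$. For $m\le k-2$ the right side is divisible by $\ell_{a_m}$, and $\ell_{a_m}\notin\cL'$ because at least two variables remain. So $G_k^{(m)}$ is a polynomial.

At $m=k-1$ one variable $u$ remains, and the right side is $\doteq\Lambda(b_{k-1},u)$, since $R^{0k}_{k-1,1}\neq0$. Thus $G_k^{(k-2)}(b_{k-1},u)$ is a nonzero factor of $\Lambda(b_{k-1},u)$. We call its root $a_{k-1}$, and call the remaining root $b_k$. The element of $\cL'$ vanishes at $u=b_k$, which is (\ref{trans}). Finally, $a_n$ and $b_{n+1}$ are the roots of $\Lambda(b_n,\cdot)$ in either order.
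\end{proof}

By (\ref{De}) the $e_{ij}$ are linearly independent, so (\ref{main}) determines the weights. We next apply the same operations to $e'_{1k}=\ell_a\star(G_k\ell_{b'})$. Put
\begin{equation}\label{phi}
\phi_m(u)=(u-a)\prod_{i=1}^m\frac{\Lambda(u,b_i)}{(u-b_i)(u-a_i)} .
\end{equation}
Placing $b_m$ in the left or in the right factor gives
\begin{equation}\label{De1}
\D_m\cdots\D_1e'_{1k}=A_m\,G_k^{(m-1)}\ell_{b'}\frac{\ell_{b_{m+1}}}{\ell_{b_m}}+B_m\,\phi_m\star(G_k^{(m)}\ell_{b'}),
\end{equation}
with constants $A_m\doteq\phi_{m-1}(b_m)$ and $B_m\ne0$. This holds for $m=1$. It passes from $m$ to $m+1$ whenever $b_{m+1}\ne b_m$ and $\phi_m$ is regular at $b_{m+1}$, because $\D_{m+1}$ then kills the first term.

On the other hand, by (\ref{main}) and (\ref{De}), the function $(\D_{k-1}\cdots\D_1e'_{1k})(b_k,u)$ equals
\begin{equation}\label{rhs}
(u-a_k)\bigl[C\,R^{1k}_{k+1,0}\,(u-a')+C'R^{1k}_{k1}\,(u-b_{k+1})\bigr],\qquad C,C'\ne0,
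\end{equation}
where the first term is absent for $k=n$. We use this first to exclude degenerate curves.

\medskip\noindent\emph{No factor depends on one variable only.}
Suppose $v-q$ divides $\Lambda$. Then $b_2=q$, and $\Lambda(q,u)\doteq(u-q)(u-a_*)$ is nonzero because $\Lambda$ has no symmetric factor. Since $\Lambda(\cdot,q)=0$, equation (\ref{De1}) with $m=1$ gives $(\D_1e'_{1k})(q,\cdot)\doteq G_k^{(1)}\ell_{b'}\ell_{a_*}$ for $k\geq2$. If $b_2=\dots=b_k=q$, it follows that (\ref{rhs}) is $\doteq(u-a_*)(u-b')$. For $k<n$ this forces $a_k=a_*$ and $b_{k+1}=q$. For $k=n$ it is impossible, because $b'$ is not a root of $\Lambda(q,\cdot)$. Factors $u-q$ are excluded by reflection. Hence $\Lambda(b_m,\cdot)$ never vanishes identically, and all $a_m,b_m$ are non-constant.

\medskip\noindent\emph{The diagonal is not a component.}
Suppose $\Lambda=(u-v)\lambda(u,v)$. In Branch 1, when all $N$ variables equal $b$, the $e_{ij}$ of charge $N$ vanish and $e'_{1n}$ does not. In Branch 2 we have $b_2=b$ and $\lambda(b,a)=0$, while $\lambda(a,b)$ and $\lambda(b,b)$ are nonzero. By (\ref{rhs}), $e'_{12}(b,b,u)$ is divisible by $(u-a)^2$ or by $(u-a)(u-b)$. However,
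\[
e'_{12}(b,b,u)=2(b-a)(b-b')\lambda(b,b)\,G_2(b,u)\lambda(b,u)(u-b')+(b-b')^2G_2(b,b)\,\lambda(u,b)^2(u-a).
\]
Only the first term is divisible by $(u-a)^2$. At $u=b$ the first term is twice the second, and both are nonzero. This is a contradiction.

\medskip
Thus $b_{m+1}\ne b_m$ for all $m$, and $\Lambda(u,v)$ is coprime to $\Lambda(v,u)$. Comparing (\ref{De1}) at $m=k$ with (\ref{rhs}), by induction on $k$, we obtain the condition that drives the classification.

\begin{lemma}\label{L2}
For $1\le k\le n$, the function $(u-b_k)\phi_k(u)$ is a quadratic polynomial. Its pair of roots $Z_k$ contains $b_{k+1}$ for $k=n$, and does not contain it for $k<n$.
\end{lemma}

Indeed, $\phi_k$ has no pole other than a simple one at $b_k$, and $\phi_k(b_{k+1})\doteq R^{1k}_{k+1,0}$ for $k<n$. For $k=n$ the same comparison gives $R^{1n}_{n1}\neq0$, since $\phi_n(b')\ne0$. In particular, for $N=3$ condition (\ref{nn}) is equivalent to all nineteen weights being non-null.

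\subsubsection{Branch 1}

Here $\Gamma=\Gamma_\be$ and $b_k=\be^{k-1}b$. The product (\ref{phi}) telescopes, and $Z_k=\{a,\be^{-1}b\}$. By Lemma \ref{L2}, $n$ is the least $k$ for which $\be^kb=a$ or $\be^{k+1}=1$. These are the families S and C.

\subsubsection{Branch 2}\label{s332}

The set $Z_1$ consists of the two predecessors of $b_1$. For $k\ge2$ let $c_k$ be the predecessor of $b_k$ other than $b_{k-1}$. Then $Z_k$ is obtained from $Z_{k-1}$ by adding $c_k$ and removing $a_k$. A non-constant point lies on no cycle of length two, so $c_k$ is not a successor of $b_k$.

Regularity gives one more restriction. If $a=\al b$ equals some $b_m$ with $m\le n$, and $b_1,\dots,b_m$ are distinct, then (\ref{trans}) with $k=m$ does not tend to zero as $y\to x$. This is impossible. In particular $\Gamma$ is not a double curve. Lemma \ref{L2} now reads as follows.
\begin{quote}
\emph{Rule.} For $2\le k<n$, exactly one successor of $b_k$ lies in $Z_{k-1}$, and it is $a_k$. For $k=n$, both successors lie in $Z_{k-1}$.
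\end{quote}

\noindent\emph{Irreducible curves.}
By the rule at $k=2$, a generic edge lies on a directed triangle.

If $n=2$, then $\Lambda(q,\cdot)\doteq\Lambda(\cdot,p)$ for a generic edge $p\to q$. The map $q\mapsto[\Lambda(q,\cdot)]$ is then constant on the two successors of $p$, so the coefficient matrix of $\Lambda$ has rank two. Hence $\Gamma$ has an equation $\chi(v)=\varphi(u)$, where $\chi$ and $\varphi$ have degree two and the same fibres. So $\varphi(v)=\gamma\varphi(u)$ with $\gamma\ne1$ a M\"obius transformation, and the triangles give $\gamma^3=1$. This is family B.

If $n\ge3$, the triangle is unique. Passing to the next edge of the triangle defines an automorphism $\tau$ of order three of the normalization $\tilde\Gamma$. Let $\eta(t)$ be the source of the edge $t$, so its target is $\eta(\tau t)$. Let $\sigma$ be the involution with $\eta\sigma=\eta$, and put $\rho=\tau\sigma$. The maps $\sigma$ and $\tau$ do not commute, since $t\mapsto(\eta(t),\eta(\tau t))$ is birational. If $t$ is the edge $b\to a$, the rule gives by induction
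\begin{equation}\label{Kstr}
b_k=\eta(\rho^{k-1}t),\qquad a_k=\eta(\tau\rho^{k-1}t),\qquad Z_k=\{b_0,a_{k+1}\},\qquad b_0=\eta(\rho^{-1}t).
\end{equation}
The walk stops when $b_{n+1}=b_0$. Since $\sigma$ is not a power of $\rho$, this says that $\rho$ has order $N$.

If $\tilde\Gamma$ has genus zero, one fixed point of $\rho$ is not fixed by $\tau$. Placing its $\tau$-orbit at $0,1,\infty$ gives $\sigma t=-\xi/t$ and $\rho t=t/(t+\xi)$, which is K$_1$. If $\tilde\Gamma$ has genus one, $\tau$ is not a translation, since $\Gamma$ would then be symmetric. So $\tau t=\om t$ and $\sigma t=\delta-t$, and $\rho$ has order six. This is K$_3$.

\medskip\noindent\emph{Reducible curves.}
Let $\Gamma=\Gamma_\al\cup\Gamma_\be$ with $a=\al b$. None of $\al^2,\be^2,\al\be,\al^{-1}\be$ is the identity. We write a word in $\al,\be$ for its value at $b$. Then $Z_1=\{\al^{-1},\be^{-1}\}$, and the successors of $b_2=\be$ are $\al\be$ and $\be^2$. There are three possibilities.

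(a) $\al\be^2=1$. Both successors lie in $Z_1$, so $n=2$. This is family I.

(b) $\al^2\be=1$. The rule gives $b_k=\be^{k-1}$, $a_k=\al\be^{k-1}$ and $Z_k=\{\be^{-1},a_{k+1}\}$. So $\be$ has order $N$. If $\al^N=1$, then $N$ is odd and $a=b_{(N+1)/2}$, against regularity. Hence $\al$ has order $2N$. This is family A, or B with $\varphi=u^2$ when $N=3$.

(c) $\be^3=1$, and neither (a) nor (b) holds. Then $a_2=\be^2$, $b_3=\al\be$ and $Z_2=\{\al^{-1},\al^{-1}\be\}$. The successors of $b_3$ are $\al^2\be$ and $\be\al\be$. Hence $\al^3=1$, or $\al^3\be=1$, or $(\al\be)^2=1$.

If $\al^3=1$, then $\al$ and $\be$ do not commute. Let $\tilde\Gamma$ be the disjoint union of the two graphs, with $\tau$ acting as $\al$ on one and as $\be$ on the other, and with $\sigma$ exchanging them. Then (\ref{Kstr}) holds again. An alternating word of odd length in $\al,\be$ cannot be trivial, since $\al$ and $\be$ would then commute. So $N$ is twice the order of $\al\be$, which is K$_2$.

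If $\al^3\be=1$, then $\al$ has order nine and $\be=\al^6$. In exponents of $\al$,
\begin{equation}\label{E5}
(b_1,\dots,b_4)=(0,6,7,4),\qquad(a_1,a_2,a_3)=(1,3,8),\qquad Z_3=\{1,5\}.
\end{equation}
Both successors of $b_4$ lie in $Z_3$, so $N=5$. This is E$_5$.

In the remaining case $(\al\be)^2=1$ we get $b_4=\al^2\be$ and $Z_3=\{\al^{-1}\be,\be^{-1}\al\be\}$. The successors of $b_4$ are $\al^3\be$ and $\be\al^2\be$. Three of the four possible coincidences return to (a), (b) or $\al^3\be=1$, and the fourth is $\al^4=1$. Then $\al,\be$ generate the octahedral group, and
\begin{equation}\label{E6}
\begin{gathered}
(b_1,\dots,b_5)=(1,\be,\al\be,\al^2\be,\be\al^2\be),\qquad(a_1,\dots,a_4)=(\al,\be^2,\al^{-1},\al^3\be),\\
Z_4=\{\be^{-1}\al\be,\ \be^{-1}\al^2\be\}.
\end{gathered}
\end{equation}
Both successors of $b_5$ lie in $Z_4$, so $N=6$. This is E$_6$, and part (i) of the theorem is proved.

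\section{Parameterization of the weights}\label{s4}

We now start from data in Table \ref{tab}, with the strings just found. The table is closed under reflection, and in every case $a\ne b_m$ for $m\le n$ (see Appendix B for A and the families K). It suffices to find $G_1,\dots,G_n$ such that
\begin{enumerate}
\item[(1)] all $G_k^{(m)}$ are nonzero polynomials, for the data and for their reflection;
\item[(2)] for generic $x,y$, the $e_{ij}$ and the $e'_{ij}$ of each charge span the same space.
\end{enumerate}
Indeed, by (1) and (\ref{De}) the $e_{ij}$ are independent, also at $y=x$. So (\ref{main}) defines a holomorphic regular matrix. The functions
\[
\bigl(G_i(x)\,\ell_{a(y)}\ell_{a(z)}\bigr)\star\bigl(G_j(y)\,\ell_{b(x)}\ell_{a(z)}\bigr)\star\bigl(G_k(z)\,\ell_{b(x)}\ell_{b(y)}\bigr)
\]
are independent for the same reason. By associativity, both sides of (\ref{YB}) carry them to the corresponding functions for $(z,y,x)$, so (\ref{YB}) holds. The computations of section \ref{s33} then apply. They give (\ref{trans}), $R^{0k}_{k-1,1}\neq0$, and $R^{1,k-1}_{k0}\doteq\phi_{k-1}(b_k)\ne0$ for $k\geq2$. Reflection gives the rest of (\ref{nn}).

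\subsection{Branch 1}

Take $G_k=1$. The $e_{ij}$ and $e'_{ij}$ have degree one. They vanish when $N$ of the variables equal $b_1,\dots,b_N$, and likewise for $b'_1,\dots,b'_N$. To see this, note that in a nonzero term of (\ref{shuffle}) the left factor contains the successor of each of its points, and that neither factor can contain all $N$ points. This excludes every term, because $b_N=a$ in S and $b_N\to b_1$ in C.

Consider any symmetric polynomial $F$ of degree one in $k$ variables with this vanishing property. Let $m\le\min(n,k)$ be the last index with $F(b_1,\dots,b_m,\cdot)\ne0$. This restriction is a multiple of $\ell_{b_{m+1}}$, and the vanishing at the points $b'_i$ forces $k-m\le n$. So the dimension of the space of such $F$ is at most the number of $e_{ij}$ of charge $k$. This proves (2).

\subsection{Branch 2}\label{s42}

Fix a base point $O$. Let $\cZ$ consist of $O$ and the following directed cycles, together with their limits.
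\begin{center}\small
\begin{tabular}{|c|l|}
\hline
I, B & the triangles through the edges $b_1\to b_2$\\
A, K$_i$ & the triangles $\{b_m,b_{m+1},a_{m+1}\}$ and the polygons $\{b_1,\dots,b_N\}$\\
E$_5$ & $\{p,\be p,\be^2p\}$ and $\{p,\al p,\al^2p,\al^3p\}$\\
E$_6$ & $\{p,\be p,\be^2p\}$, $\{p,\al p,\al^2p,\al^3p\}$ and $\{p,\be p,\al\be p,\al^{-1}p\}$\\ \hline
\end{tabular}
\end{center}
Let $\cI$ be the set of symmetric polynomials that vanish whenever some of their variables form a member of $\cZ$. In the sporadic families we add one of two \emph{options} to this definition.
\begin{itemize}
\item In E$_5$, let $\al$ act by multiplication and take $O=\{0,0\}$. We require either vanishing to order three at $T=\{0,0,0\}$, or vanishing to order two at $\tilde T=\{\infty,\infty,\infty\}$. The order is measured by scaling three of the variables.
\item In E$_6$, take $\be u=\om u$ and $\al u=2(\om-u)/(u+2\om)$. We require vanishing on one of the two cycles $T=\{1,\om,0\}$ and $\tilde T=\{-2,-2\om,\infty\}$.
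\end{itemize}

The set $\cI$ is closed under the shuffle product. A term that splits a cycle contains a vanishing factor $\Lambda$. The terms that split $O$ add up to a combination of $\Lambda_+$ and $\Lambda_-$. In E$_5$, a term that splits three scaled variables gains two orders from the factors $\Lambda/(u-v)$, and at $0$ it gains a third from $O$. The set $\cI$ is also stable under fixing a variable, and under exact division by $\ell_p$, at generic points.

Let $U_k$, $U_k(x)$ and $U_k(x,y)$ be the spaces of elements of $\cI$ in $k$ variables, of degrees $k-2$, $k-1$ and $k$. In the second we also require vanishing on $P$, and in the third on $P$ and $P'$. For $k=0$ all three are $\mathbb C$. Appendix B proves the following lemma and gives the $G_k$ explicitly.

\begin{lemma}\label{L3}
Leave aside {\rm K}$_3$ with $3\delta=0$. The point $O$ can be chosen so that, for $1\le k\le n$, we have $U_k=0$ and $U_k(x)$ contains a nonzero element $G_k$ holomorphic in $x$. In {\rm E}$_5$ and {\rm E}$_6$ this holds for both options.
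\end{lemma}

The cycles have a closing property. Let $2\le m\le n$, and let $p\in Z_{m-1}$ be a successor of $b_m$. Then for some $j<m$ the set $\{b_j,\dots,b_m,p\}$ belongs to $\cZ$ and contains none of $a_j,\dots,a_{m-1}$. For I and B take $j=1$. For A and K$_i$ take $j=m-1$ if $p=a_m$, and $j=1$ if $p=b_N$. For E$_5$ and E$_6$ it is read from (\ref{E5}) and (\ref{E6}).

It follows that, for $F\in\cI$ vanishing on $P$, the functions $F_m=\D_m\cdots\D_1F$ with $m\le n$ are polynomials in $\cI$, and that $F_n(b_{n+1},\cdot)=0$. If $F$ is not required to vanish on $P$, the same holds with $F_1=F(b_1,\cdot)$.

Now consider the last nonzero $F_m$, with $F_0=F$. It is divisible by $\ell_{b_{m+1}}$, and the quotient lies in $U_{k-m}(y)$ if $F\in U_k(x,y)$. It lies in $U_{k-m}$ if $F\in U_k(x)$, and also if $F\in U_k$, where $m\geq1$. The last case gives $U_k=0$ for $k>n$ by induction. Filtering by $m$ in the other two cases, we obtain
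\begin{equation}\label{dim}
\dim U_k(x)\le\begin{cases}1,&k\le n,\\0,&k>n,\end{cases}\qquad
\dim U_k(x,y)\le\#\{(i,j):\ i+j=k,\ 0\le i,j\le n\}.
\end{equation}
We also obtain $G_k^{(k)}\ne0$. Reflection leaves $\cI$ unchanged, so (1) holds.

Finally, $e_{ij}$ vanishes on $P$. Indeed, $b$ must go to the left factor. If $a$ goes there too we use $G_i$, and otherwise we use (\ref{onG}). The argument for $P'$ is symmetric. So the $e_{ij}$ and the $e'_{ij}$ of charge $k$ lie in $U_k(x,y)$, and by (\ref{dim}) both are bases. This proves (2).

For K$_3$ with $3\delta=0$, the polynomials of Appendix B are continuous in $\delta$ and still satisfy (1). So (2) passes to the limit. This proves part (ii).

\section{Models with the same spectral data}\label{s5}

The weights $R^{01}_{10}$ and $R^{02}_{20}$ determine $a$, $b$ and $b_2$, and (\ref{GG}) determines the branch and $O$. So the spectral data are invariants of a model. In Branch 1 every $G_k$ is constant, and there is nothing more to prove.

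\medskip\noindent\emph{Transposition.}
The transposed model has the same $a,b,b_2$. Suppose $\tilde O\ne O$. The middle terms of charge two vanish at $\tilde O$ and $G_2$ does not. By (\ref{mid}), the line $\ell_{b'}-\mu_2^\ts\ell_{a'}$ passes through $\tilde O$. This is the line $m_{xy}$ of the transposed model, and it is not $PP'$. Hence transposition preserves the data and exchanges the base points. We may therefore assume that $O$ is the point of Lemma \ref{L3}. This settles $N=3$.

We record a similar fact in charge three. Suppose $G_3=\Pi\,m$, with $\Pi$ independent of $x$ and $m\in\cL$. Comparing the coefficients of $e_{30}$ and $e_{12}$ in $G_3m'=G_3'm$ gives
\begin{equation}\label{m3}
m'\doteq\ell_{b'}-\mu_3\ell_{a'} .
\end{equation}

\noindent\emph{The polynomials $G_k$.}
We show by induction that $G_k\in\cI$. Since $G_k$ vanishes on $P$ by Lemma \ref{L1}, it is then fixed up to gauge by (\ref{dim}).

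Conditions that involve fewer than $k$ variables pass from the middle terms to $G_k$ by (\ref{mid}). The middle terms also vanish on every cycle of length $k$. So $G_k$ vanishes on a family of such cycles unless $\ell_{b'}-\mu_k^\ts\ell_{a'}$ does. In that case every member containing $a'$ also contains $b'$. This happens only for the orbits of $\al$, with $k=3$ in K$_2$ and $k=4$ in E$_6$.

Let $Y$ be a generic such orbit, and suppose $G_k(Y)\ne0$. Restrict the functions of charge $k+1$ to the points $(Y,u)$. The functions $e_{k1},e'_{k1},e_{1k},e'_{1k}$ become nonzero multiples of
\[
(u-b)\,\pi_+,\quad(u-b')\,\pi_+,\quad(u-a')\,\pi_-,\quad(u-a)\,\pi_-,\qquad \pi_\pm=\prod_{p\in Y}(u-\be^{\pm1}p).
\]
These are independent, because $\pi_+$ and $\pi_-$ are coprime. The $e_{ij}$ and $e'_{ij}$ with $2\le i\le k-1$ restrict to zero. If $k=n$, only two $e_{ij}$ remain, which is a contradiction. If $k<n$, four remain, so $e'_{2,k-1}$ is a combination of the $e_{ij}$ with $2\le i\le k-1$. These all vanish at $(b_1,\dots,b_{k+1})$. But there $e'_{2,k-1}$ reduces to the single term with $b_k,b_{k+1}$ in the left factor, and that term is nonzero. Hence $G_k(Y)=0$.

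\medskip\noindent\emph{The sporadic families.}
The middle terms of charge three satisfy both options. No nonzero element of $\cL'$ vanishes at both $T$ and $\tilde T$. Otherwise $\ell_p(T)/\ell_p(\tilde T)$ would be an $\al$-invariant function of $p$, which is false in both families. By (\ref{mid}), $G_3$ satisfies one of the options. So there are at most two models with base point $O$.

Let $\Pi$ be the linear form that vanishes on the triangles and on $O$ (Appendix B.3). For the two options we have $G_3=\Pi m$, where $m\in\cL$ vanishes at $T$ or at $\tilde T$. By (\ref{m3}) the two models are inequivalent. They are not transposes of each other, since $\tilde O\ne O$.

\medskip\noindent\emph{The family {\rm K}$_3$ with $3\delta=0$.}
Here $t_0=-\delta$ is fixed by both $\sigma$ and $\tau\sigma\tau$. Put $u_0=\eta(t_0)$ and $v_0=\eta(\tau t_0)=\eta(\tau^2t_0)$. Since $\eta$ is ramified at $t_0$, the curve $\Gamma$ is tangent to its transpose at $(u_0,v_0)$. So $O=\{u_0,v_0\}$ is the only base point, for the model and for its transpose.

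The product of $(\eta-u_0)/(\eta-v_0)$ over a $\tau$-orbit has no zeros or poles, so it is a constant $\lambda$. The triangles therefore form a conic in the plane $\Pi=\ell_{u_0}-\lambda\ell_{v_0}=0$ of the space of triples. This plane also contains the line of triples containing $O$. Hence $G_3=\Pi m$ with $m\in\cL$.

Take $t=-\om^2\delta+\epsilon$, where $\epsilon\neq0$ and $2\epsilon=0$. This point has period three under $\rho$, so its string gives a cycle $T=\{b_1,b_2,b_3\}$. Its three points are distinct and lie outside $O$, because $t$ is not a $3$-torsion point. Also $b_3\ne a_2$, because $\sigma$ does not fix $\rho t$. Since $\Pi(b_1,b_2,a_2)=0$, we get $\Pi(T)\ne0$.

By (\ref{mid}) and (\ref{m3}), $G_3(T)=0$ holds for the model or for its transpose. Add $T$ to $\cZ$. Then $U_3=0$, Appendix B.2 gives $U_4=U_5=0$, and the argument above applies. This proves part (iii).

\section{The $\PT$ invariant models}\label{s6}

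Parity-time symmetry implies $R^{0k}_{k0}=R^{k0}_{0k}$. We restore the twist $\kappa$ and use (\ref{trans}) and its reflection. For $k=1$ the condition is $\kappa\kappa'(b-b')=a-a'$. So $a$ and $b$ have the same cross-ratios, and $a=\al b$ for a M\"obius transformation $\al$. In a coordinate where $\al$ is affine, $\kappa$ is constant. The weights of charge one then satisfy
\[
1+(R^{01}_{10})^2-R^{10}_{10}R^{01}_{01}=(\kappa+\kappa^{-1})\,R^{01}_{10} .
\]
This is the conic of \cite{PM}, now for every $N$. For $k=2$ the condition becomes
\[
\kappa^2\,\frac{\be b-b'}{\be b-a'}=\frac{\be^{-1}a'-a}{\be^{-1}a'-b},
\]
and comparing zeros gives $\al\be=\be\al$. Hence a $\PT$ invariant model belongs to S, to C with $a=\al b$ and $\al\be=\be\al$, to I, to A (allowing $N=3$), or to E$_5$. For $N=3$ these are the branches 1A, 1B, 2A and 2B of \cite{PM}.

The spectral data also give the Bethe equations. The $L$-fold analogue of (\ref{E}) lists the components of a Bethe vector on sites $x_1,\dots,x_L$. Moving the first site to the end multiplies all its terms by the same factor when
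\[
\prod_{l=1}^L\kappa(x_l)\frac{u_i-b(x_l)}{u_i-a(x_l)}=\prod_{j\ne i}\left(-\frac{\Lambda(u_i,u_j)}{\Lambda(u_j,u_i)}\right)\qquad\text{for all } i.
\]
For $\Lambda=v^2-\al^2u^2$ with $\al=\kappa^2=e^{i\pi/3}$, and $u_i=\kappa b\,e^{2\lambda_i}$, these are the equations found in \cite{PM} for branch 2B. That model is thus the three-state member of the series A.

\section{Conclusion}\label{s7}

We have classified the regular ice-type models with non-null weights for all $N\ge3$. The relations of charge two produce a curve of bidegree $(1,1)$ or $(2,2)$. The higher relations require a walk along this curve to close after $N$ steps, and each walk allowed by regularity is realized. The conic found for three states persists under $\PT$ symmetry. Without that symmetry there are further models for every $N\geq4$, attached to the triangle groups $(2,3,N)$ and, for even $N$, $(3,3,N/2)$.

Our argument does not cover non-regular solutions, or solutions in which one of the weights (\ref{nn}) is null. For $N\ge4$ we have not determined whether some of the remaining weights vanish. The thermodynamics of the new spin chains also remains to be studied.

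\section*{Appendix A: The Bethe vectors}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Take $k$ sites with generic parameters $w_1,\dots,w_k$. Let a line $x$ in state $0$ cross them from right to left, and define $C_i(x)$ by
\[
\cR_{12}(w_1,x)\cdots\cR_{k,k+1}(w_k,x)\,\bigl(\psi\otimes|0\rangle\bigr)=\sum_i|i\rangle\otimes C_i(x)\psi .
\]
By (\ref{YB}), these operators intertwine the reorderings of the sites by $\cR$, and
\begin{equation}\label{CC}
C_l(x)C_m(y)=\sum R^{ml}_{ij}(x,y)\,C_j(y)C_i(x).
\end{equation}
No $C_i$ increases the charge of a block of rightmost sites. The $C_0(x)$ therefore commute and are triangular. The diagonal entry at $|m_1,\dots,m_k\rangle$ is $\prod_pR^{0m_p}_{m_p0}(w_p,x)$. By regularity and (\ref{nn}), it vanishes at $x=w_p$ exactly when $m_p>0$. So each joint eigenvalue determines the set of occupied sites, which we call its support.

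For a set $S$ of sites, only one basis vector has support $S$ and charge $|S|$. It is the leading term of a unique joint eigenvector $\Omega_S$. Write $\Omega$ when $S$ is the set of all sites. Reordering maps eigenvectors to eigenvectors, up to factors. We use three facts.

First, $C_i(x)\Omega$ is a combination of the $\Omega_S$. To examine its component with support $S$, move $S$ to the right end. The subspace in which this block has charge at most $|S|$ is invariant under all $C_i$ and contains $\Omega$. Its only basis vector with support $S$ is the leading term of $\Omega_S$.

Second, cut the sites into consecutive blocks. The component of $\Omega$ in which each block has charge equal to its length is the tensor product of the vectors $\Omega$ of the blocks, since it is a joint eigenvector with the same leading term. Hence exchanging neighbours $w,w'$ multiplies $\Omega$ by a factor $\theta(w,w')$ that does not depend on the other sites, and $\theta(w,w')\theta(w',w)=1$. Choose $h\ne0$ with $h(w',w)=\theta(w,w')h(w,w')$. We can take $h(w,w')=1+\theta(w',w)$, or any antisymmetric function if $\theta=-1$. Then $\hat\Omega=\prod_{p<q}h(w_p,w_q)\,\Omega$ is preserved by reordering, and
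\[
F_k(w_1,\dots,w_k|x)=\langle0\cdots0|C_k(x)\hat\Omega\rangle
\]
is symmetric.

Third, split the sites as $I\sqcup J$ with $|I|=i$. In the order $(I,J)$, the second fact shows that the coefficient of $\Omega_J$ in $C_i(x)\hat\Omega$ is
\[
F_i(w_I|x)\prod_{q\in J}z(w_q|x)\prod_{p\in I,\,q\in J}h(w_p,w_q)\prod_{q<r\in J}h(w_q,w_r).
\]
In the order $(J,I)$, the vector $\Omega_J$ is the vector $\Omega$ of the block $J$ followed by empty sites. Carrying it to the order $(I,J)$ multiplies it by $\prod_{p\in I,q\in J}z(w_q|w_p)$.

Together these facts show that $\langle0\cdots0|C_j(y)C_i(x)\hat\Omega\rangle$ is the sum (\ref{E}), with $f(w,w')=h(w,w')/z(w'|w)$. Equation (\ref{CC}) is then the relation used in section \ref{s3}.

\section*{Appendix B: Proof of Lemma \ref{L3}}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Clearly $U_1=U_2=0$, and we can take $G_1=1$ and $G_2$ the line $OP$. This covers I and B, so let $3\le k\le n$. We regard symmetric polynomials in three variables as forms on $\PP^3$, and write $L_O$ for the line of triples containing $O$.

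\subsection*{B.1\quad The strings and the base point in A and K$_i$}

In these families $b_1,\dots,b_N$ are distinct, and no $a_l$ equals any $b_m$. In A they are even and odd powers of $\al$. In K$_1$ and K$_3$, a coincidence would put $\sigma$, $\tau$ or $\sigma\rho\sigma$ in the group generated by $\rho$. The first two make $\sigma$ and $\tau$ commute, and so does the third in K$_3$, by comparing multipliers. In K$_1$ the third fails because $\sigma$ sends the fixed point $0$ of $\rho$ to $\infty$, which is not fixed. In K$_2$, a coincidence would make $\al\be$ commute with $\al$, $\be$ or $\be^{-1}\al$, possibly after exchanging $\al$ and $\be$. Each of these gives $\al\be=\be\al$.

In A we let $\al$ act by multiplication and take $O=\{0,0\}$.

In K$_1$ and K$_3$ we take $t_0=1$ and $t_0=-\delta$ respectively. This point is fixed by $\tau\sigma\tau$, and not by $\sigma$ (as $3\delta\neq0$). Its triangle is $\{u_0,v_0,v_0\}$ with $u_0=\eta(t_0)\ne v_0$, so $O=\{u_0,v_0\}$ is a base point. A linear form vanishing on $L_O$ is a combination of $\ell_{u_0}$ and $\ell_{v_0}$. The triangle of $\sigma t_0$ contains $u_0$ and not $v_0$, and a generic triangle does not contain $u_0$. Hence $U_3=0$.

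In K$_2$ the triangles form two lines, each spanned by the triple points at the two fixed points of $\al$ or of $\be$. If $\al,\be$ have no common fixed point, the lines are skew and $U_3=0$. We then take $O=\{u_0,\al u_0\}$ with $\be\al u_0=u_0$. If they share the fixed point $0$, we take $O=\{0,0\}$. Then $L_O$ is the tangent at $\{0,0,0\}$ to the twisted cubic of triple points. It does not lie in the plane of the two lines, which meets this cubic in three distinct points. Again $U_3=0$.

\subsection*{B.2\quad The spaces $U_k$ in A and K$_i$}

Suppose $0\ne F\in U_k$ and that the lower spaces vanish. Put $m=k-2$. By section \ref{s42}, $F_m$ is a nonzero linear form in two variables, and it vanishes at $O$ and at $\{b_{m+1},a_{m+1}\}$. Starting the string one step earlier, at $b_0=b_N$, shows that $F(b_0,b_1,\dots,b_m,u)$ is divisible by $(u-a_1)\cdots(u-a_m)$. Hence $F_m$ also vanishes at $\{a_1,b_0\}$. These three points are therefore collinear.

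In A they are three distinct points of the smooth conic formed by the pairs $\{p,\al p\}$, which is impossible.

In K$_i$ we may assume $k\ge4$. The two moving points are the edges $\rho^mt$ and $\tau t$. In K$_2$ the argument applies to $t$ on either component. Projection from $O$ is non-constant on each component of $\tilde\Gamma$. It has degree at most two, because lines pull back to divisors of degree four and $O$ has two lifts. It is invariant under $g=\rho^m\tau^{-1}=\tau\sigma\rho^{m-1}\tau^{-1}$. So $g^2=1$, that is,
\[
\sigma\rho^{m-1}\sigma=\rho^{1-m},\qquad 1\le m-1\le N-4 .
\]
In K$_1$ this would make $\sigma$ permute the fixed points of $\rho$. In K$_3$ the two sides have different multipliers. In K$_2$ with $m$ odd, it would make $\al$ permute the fixed points of $\al\be$. Having order three, $\al$ would fix them and commute with $\be$. In K$_2$ with $m$ even, $g$ preserves each component, on which the projection is injective. So $g=1$ and $a_1=b_{m+1}$. Each case is a contradiction, and $U_k=0$.

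\subsection*{B.3\quad The spaces $U_k$ in E$_5$ and E$_6$}

Write $\be u=\om u$. In E$_6$ the base points are $\{v_0,u_0\}$ with $u_0=\om v_0$ and $v_0=-2\pm\sqrt6$. The map $u\mapsto-2/\bar u$ commutes with $\al$ and $\be$, and exchanges both the base points and the options. So it suffices to treat the option $T$ for both values of $v_0$. In E$_5$ we put $v_0=0$.

The linear forms vanishing on the triangles and on $L_O$ are the multiples of
\[
\Pi=u_1u_2+u_1u_3+u_2u_3+\om^2v_0(u_1+u_2+u_3).
\]
In E$_5$ this form has order two at $T$ and order one at $\tilde T$. In E$_6$ we have $\Pi(T)=\om(1-v_0)\ne0$. Hence $U_3=0$.

Now let $H$ be symmetric of degree two in four variables, vanishing on the three-cycles and four-cycles in the table of section \ref{s42}. Then $H(p,\om p,\cdot,\cdot)=\ell_{\om^2p}H_p$, where $H_p$ is a linear form of degree two in $p$. Put $g(p,q)=H_p(q,\om q)$. Since $H(p,\om p,q,\om q)=\om(p^2+pq+q^2)g(p,q)$, the polynomial $g$ is symmetric, of degree two. If $g=0$, then $H$ has six roots in its first variable, so $H=0$.

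In E$_5$, take $H\in U_4$. The line $H_p$ passes through $O$ and $\{\al^7p,\al^8p\}$. So $g(p,q)$ vanishes at $q=0$ and at $q=\gamma p$, where $\gamma=-\al^5/(1+\al)$. By symmetry it also vanishes at $q=p/\gamma$. Since $|\gamma|\ne1$, these are three distinct roots, and $U_4=0$.

In E$_6$, the last family of cycles shows that $g$ is divisible by $\chi=pq+2p+2q-2$, the equation of $q=\al\be p$. The orbits $\{1,\om,0,-2\om^2\}$ and $\{-2,-2\om,\infty,\om^2\}$ of $\al$ then show that $H_1$ is a multiple of $\ell_0$ and $H_{-2}$ is a multiple of $\ell_\infty$. So the symmetric bilinear form $g/\chi$ vanishes at $(1,0)$ and $(-2,\infty)$. Therefore $g$ is a multiple of $\chi^2$, and $H$ is unique up to a factor. If $H\in U_4$, then $g(v_0,\cdot)=0$, so $U_4=0$.

Finally let $F\in U_5$. Then $F(u_0,\cdot)=\ell_{v_0}H$ with $H$ as above. Put $p_0=\al\be u_0$. The cycle $\{u_0,\om u_0,p_0,\om p_0\}$ does not contain $v_0$, so $H_{p_0}$ is a multiple of $\ell_{\om u_0}$. Then $g(p_0,\cdot)$ has the two distinct roots $u_0$ and $\om u_0$, which forces $H=0$. Hence $F=\ell_{u_0}\tilde F$, with $\tilde F$ of degree two. All the restrictions $\tilde F(p,\cdot)$ are multiples of one polynomial, so $\tilde F$ is a product of functions of one variable. Such a product vanishes on all triangles only if it is zero. Thus $U_5=0$.

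\subsection*{B.4\quad The polynomials $G_k$ for reducible curves}

Let $\lambda_i$ be the bilinear factor of $\Lambda$ that vanishes at $(b_i,b_{i+1})$. Let $p_i$ be the source of the edge of $O$ that lies on this component. Define
\begin{equation}\label{Gred}
G_k^0=\mathrm{Sym}\Biggl[\ \prod_{i=2}^k(u_i-b)\ \prod_{i=1}^{k-1}\frac{u_i-p_i}{\lambda_i(u_i,u_{i+1})}\ \prod_{i<j}\frac{\Lambda(u_i,u_j)}{u_i-u_j}\Biggr].
\end{equation}
This is a polynomial of degree $k-1$. A variable equal to $b$ must occupy the first position. So $G_k^0$ vanishes on $P$, and $\D_1G_k^0$ is a nonzero multiple of the same expression for the string starting at $b_2$. Hence $\D_k\cdots\D_1G_k^0\ne0$.

Substitute a cycle with distinct points into a term of (\ref{Gred}). The term vanishes unless every edge pointing forward joins adjacent positions $i,i+1$ and lies on $\lambda_i$. The cycle must then occupy consecutive positions and follow the pattern of the string. These patterns are $\be\be\be\cdots$ in A, $\be\al\be\cdots$ in K$_2$ and E$_5$, and $\be\al\al\be$ in E$_6$. No cycle of length at most $n$ in the table of section \ref{s42} fits them. When $O$ has distinct points, the terms that survive on $O$ are killed by the factors $u_i-p_i$. When $O=\{0,0\}$, scaling $r$ variables to zero makes each term vanish to order at least $r(r-1)/2$.

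So we can take $G_k=G_k^0$ in A, in K$_2$, and in E$_5$ with the option $T$. For the option $\tilde T$ in E$_5$, take instead $(p_1,p_2)=(\infty,0)$ for $k=3$ and $(p_1,p_2,p_3)=(0,\infty,0)$ for $k=4$, omitting the factors with $p_i=\infty$. Counting powers shows that each term has order at least one at $O$ and at least two at $\tilde T$.

In E$_6$ it remains to impose the vanishing on $T$. Both $G_k^0$ and $G_{k-3}\star(\ell_b\Pi)$ have degree $k-1$ and vanish on $\cZ$ and $P$. Their restrictions to $T$ are divisible by $\ell_{\om^2}\ell_{-2\om^2}\ell_0$, because each of these three points completes a cycle of $\cZ$ with points of $T$. The quotients have degree $k-4$ in $k-3\le2$ variables and vanish on $O$ and $P$, so they are multiples of $G_{k-3}$. The second is nonzero, since $\Pi(T)\neq0$. Thus
\[
G_k=G_k^0-\theta_k\,G_{k-3}\star(\ell_b\Pi)
\]
vanishes on $T$ for a suitable constant $\theta_k$. The correction is killed by $\D_k\cdots\D_1$, so $G_k\ne0$.

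\subsection*{B.5\quad The polynomials $G_k$ in K$_1$ and K$_3$}

Let $s$ be a coordinate on $\tilde\Gamma/\tau\simeq\PP^1$. The image of $t\mapsto(\eta(t),s(t))$ is a curve $Q(u,s)=0$ of bidegree $(3,2)$, and the roots of $Q(\cdot,s)$ form a triangle. Let $t$ be the edge $b\to a$ and let $\hat t$ be a second edge. Let $w=\eta(\tau^2t)$ and $\hat w=\eta(\tau^2\hat t)$ be the third vertices of their triangles. Consider the linear system
\begin{equation}\label{sys}
\begin{gathered}
A(s)+u_iB(s)=Q(u_i,s)H_i(s)\quad\text{identically in }s\qquad(i=1,\dots,k),\\
A(s(t))+wB(s(t))=0,\qquad A(s(\hat t))+\hat wB(s(\hat t))=0,
\end{gathered}
\end{equation}
for polynomials $A,B$ of degree $k$ and $H_i$ of degree $k-2$. It has $k^2+k+2$ equations and as many unknowns. Its determinant $\Delta$ is symmetric in the $u_i$. It has degree $3(k-1)+2$ in $u_i$, because the $k-1$ columns of $H_i$ meet only the $k+1$ rows of the $i$-th identity.

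The corank is at least two when $u_i=u_j$, and at least one when $u_i=w$ or $u_i=\hat w$. Hence
\[
G_k=\Delta\Big/\Bigl(\ell_w\,\ell_{\hat w}\prod_{i<j}(u_i-u_j)^2\Bigr)
\]
is a polynomial of degree $k-1$. Three equations $A(s)+uB(s)=0$ at the same $s$ are dependent. So $G_k$ vanishes on the triangles, on $P$, and on the pair formed by the edge $\hat t$. By continuity this remains true for $\hat t=t_0$, where that pair is $O$.

To see that $G_k\ne0$, put $u_i=b_i$ with $t$ generic. The roots of $Q(b_i,\cdot)$ are $s_i$ and $s_{i+1}$, where $s_i=s(\rho^{i-1}t)$. The points $s_1,\dots,s_{k+1}$ are distinct, since $\tau$ is not a power of $\rho$. At each $s_i$ with $i\le k$, the expression $A+uB$ vanishes for the two values $u=b_{i-1}$ and $u=b_i$, where $b_0=w$. So $A$ and $B$ are constant multiples of $\prod_{i\le k}(s-s_i)$. The conditions at $(b_k,s_{k+1})$ and $(\hat w,s(\hat t))$ make both constants zero.

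Thus (\ref{sys}) has only the trivial solution, and $G_k(b_1,\dots,b_k)\ne0$. The same argument applies to the reflected string, and it does not use $3\delta\ne0$. This completes the proof.

\end{document}
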